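\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{assumption}[defi]{Assumption}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\wt}{\widetilde{w}}
\newcommand{\Ainf}{$A_\infty$}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ind}{ind}

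\title[Localization in equivariant Floer homology]{Localization in equivariant Lagrangian Floer homology via marked strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a localization theorem for Lagrangian Floer homology under tori and elementary abelian $p$-groups, with no hypothesis on the normal bundle of the fixed locus. For circle actions, it computes the Tate homology of the Floer complex, seen as an \Ainf-module. A Smith inequality follows when the normal bundle has a stable real polarization, and we show that it can fail otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

When a torus acts on a closed manifold, the rational equivariant cohomology of the manifold agrees with that of the fixed set once some Euler classes are inverted. The same holds for $(\zz/p)^\ell$ with coefficients mod $p$. In both cases one gets Smith's inequality between total Betti numbers \cite[Ch.~III]{tD}.

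Let now a compact Lie group $G$ act on a symplectic manifold $M$, preserving two Lagrangians $L_0,L_1$. Hendricks, Lipshitz and Sarkar \cite{HLS} defined equivariant Floer cohomology in this situation. Cazassus \cite[Theorems~1.1 and~1.2]{Caz} made $CF(L_0,L_1)$ an \Ainf-module over the Morse complex $CM_*(G)$. Following Miller Eismeier \cite{ME}, he derived Borel, co-Borel, twisted Borel and Tate groups $HF^+_G$, $HF^-_G$, $\widetilde{HF}{}^+_G$, $HF^\infty_G$, which are modules over the homology of a dga $A_G$. He works over $\mathbb F_2$, assumes that the Maslov index vanishes on loops of paths, and leaves open the identification of $A_G$ and of $\widetilde{HF}{}^+_G$. The groups are not computed there.

The localization theorems that we know for such pairs concern groups of prime order. For $\zz/2$, Seidel and Smith \cite{SS} proved one under a stable trivialization of the normal bundle of the fixed locus. Large \cite{La} removed this hypothesis by twisting the Floer homology of the fixed locus. Alishahi, Hendricks and Mak \cite{AHM} showed that a stable real polarization suffices for the untwisted statement. For odd $p$, Bao, Lawson and Mak \cite{BLM} proved the Smith inequality under a stable normal trivialization, and announced future work without it. The case of odd $p$ with a real polarization, and localization for circle actions, are left open in the introduction of \cite{AHM}. Related results for Hamiltonian diffeomorphisms appear in \cite{SZ,BSWX}.

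\subsection{Statement of results}

We work over a field $k$, under Assumption~\ref{ass}, which contains no condition on Maslov indices. Let $R=\prod_nH^n(BG;k)$. Over $\mathbb F_2$, the complex $CM_*(G)$ carries the operations of \cite{Caz}. Over other fields it carries those transferred from singular chains.

\begin{theo}\label{th:module}
For any compact Lie group $G$, the Floer complex is an \Ainf-module over $CM_*(G)$, well defined up to quasi-isomorphism and unchanged by $G$-invariant Hamiltonian isotopies. Moreover:
\begin{enumerate}
\item $A_G$ is quasi-isomorphic to $C^*(BG;k)$;
\item $\widetilde{HF}{}^+_G\cong HF^+_G$ as $R$-modules, with a shift by $\dim G$, if $\operatorname{char}k=2$ or if the adjoint action preserves orientation;
\item if $G\subset S^1$, then $HF^\infty_G\cong z^{-1}HF^-_G$, where $z\in H^2(BG)$ is the first Chern class of the inclusion.
\end{enumerate}
\end{theo}

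This settles the two points left open in \cite[Remark~1.3]{Caz}. Its proof mostly assembles known constructions. Our main result is the computation of the localized groups.

Call $(G,k)$ a \emph{localizing pair} if $G$ is a torus and $\operatorname{char}k=0$, or if $G=(\zz/p)^\ell$ and $\operatorname{char}k=p$. Let $S\subset R$ be the multiplicative set generated by the first Chern classes of the nontrivial characters. Write
\[
X=M^G,\qquad K_j=L_j^G,\qquad \nn=(N,\Lambda_0,\Lambda_1),
\]
where $N$ is the normal bundle of $X$ in $M$, and $\Lambda_j$ that of $K_j$ in $L_j$. In Section~\ref{sec:twisted} we define an $S^{-1}R$-module $HF^\tw_G(K_0,K_1;\nn)$, after making $K_0$ and $K_1$ transverse. It is built from holomorphic strips in $X$ and a linear equation in $N$, and it depends on $\nn$ only through its stable equivalence class (Definition~\ref{def:normal}). In odd or zero characteristic, the strips in $X$ carry the orientations induced from $M$.

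\begin{theo}\label{th:loc}
For every localizing pair there is an isomorphism of $S^{-1}R$-modules
\begin{equation}\label{eq:main}
S^{-1}HF^-_G(L_0,L_1)\cong HF^\tw_G(K_0,K_1;\nn).
\end{equation}
The rank of this module is at most $\dim HF(L_0,L_1)$. Furthermore:
\begin{enumerate}
\item If $\nn$ has a stable real polarization, the module is $S^{-1}R\otimes HF(K_0,K_1)$, and
\begin{equation}\label{eq:smith}
\dim_kHF(L_0,L_1)\geq\dim_kHF(K_0,K_1).
\end{equation}
\item If the Maslov indices of $(X,K_0,K_1)$ and of each isotypic summand of $\nn$ vanish on loops of paths, there is a spectral sequence from $S^{-1}R\otimes HF(K_0,K_1)$ to this module.
\end{enumerate}
\end{theo}

For $G=\zz/2$, statements of this form are due to Large, and (1) is due to \cite{SS,AHM}. For $\zz/p$ with $p$ odd and $\nn$ stably trivial, \eqref{eq:smith} is the theorem of \cite{BLM}, where non-orientable Lagrangians are also allowed. To our knowledge the theorem is new for tori, for odd $p$ with arbitrary normal bundle, and for $\ell\geq2$.

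\begin{coro}\label{cor}
Let $G=S^1$. Put $G'=S^1$ if $\operatorname{char}k=0$, and $G'=\zz/p$ if $\operatorname{char}k=p$. Then $\dim_{k((z))}HF^\infty_G(L_0,L_1)$ is the rank of the twisted Floer homology of the $G'$-fixed loci. If instead $G$ is any connected group, $G'$ a maximal torus and $\operatorname{char}k=0$, the same formula gives the rank of $HF^-_G(L_0,L_1)$ over $R$.
\end{coro}

One would like \eqref{eq:smith} to hold unconditionally. Seidel and Smith observed that it does not for involutions. It fails for the circle and for every prime as well, even in the graded case.

\begin{theo}\label{th:example}
There are a Liouville manifold with a circle action, and invariant exact conical Lagrangians $L_0,L_1\cong S^3\times\rr^4$ satisfying Assumption~\ref{ass}, with the following properties. The space of paths from $L_0$ to $L_1$ is simply connected. Over every field, $HF(L_0,L_1)=0$, while the fixed loci of every nontrivial closed subgroup have Floer homology $H_*(S^3)$.
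\end{theo}

\begin{remark}
We obtain the module from families of strips over $BG$, and we do not compare it with the one defined by seamed strips in \cite{Caz}. Items (1)--(3) of Theorem~\ref{th:module} are algebraic, and hold for any homologically unital module. We also give no closed formula for the higher differentials in Theorem~\ref{th:loc}(2).
\end{remark}

\subsection{Informal outline}

A classical proof of localization uses an equivariant map $\phi\colon M\to W$ to a representation, vanishing exactly on the fixed set. Intersect a cycle with $\phi^{-1}(b)$. Deforming $\phi$ to zero shows that this multiplies it by the Euler class of $W$. Taking $b$ small shows that the result only sees a neighborhood of the fixed set.

We apply this to strips. Fix finitely many action levels. Whenever a strip crosses one of them, we mark the corresponding slice and impose a condition of the above type on it. Each marker follows its level, so the conditions are compatible with breaking, and marked strips define a new complex. It is equivalent to the Floer complex after inverting Euler classes. On the other hand, marked strips are confined near $X$. There the equation splits into Floer's equation in $X$ and a linear equation in $N$, similar to Large's twisted equation \cite{La}. Formally, the resulting differential integrates the inverse Euler class of the normal index bundle.

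The argument needs neither equivariant transversality nor obstruction bundle gluing. Only regular moduli spaces of dimension at most one are used.

\section{Algebraic constructions}

Complexes are $\zz/2$-graded, or ungraded in characteristic $2$. Either kind can be viewed as a periodic $\zz$-graded complex. Signs follow the Koszul rule and are written $\pm$.

\subsection{Local systems of complexes}

Fix a countable, locally finite, ordered simplicial complex $B$, and a principal $G$-bundle $E\to B$ with $E$ contractible. The bundle is smooth and has a connection, simplex by simplex. We arrange that, for each representation $V$, the complex $B$ has a subcomplex $B_V$ over which $E\times_GV$ has a nowhere zero section $b_V$, identifying $(B,B_V)$ up to homotopy with the disc and sphere bundles. To do so, start from any model $B^0$, and glue the disc bundle of the $j$-th representation to $B^0\times[0,\infty)$ along $B^0\times\{j\}$.

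\begin{defi}
A \emph{local system} $\Fcal$ consists of a finite dimensional complex for each vertex of $B$, and a map $\tau(\alpha)\colon\Fcal_{\alpha_0}\to\Fcal_{\alpha_n}$ of degree $n-1$ for each $n$-simplex $\alpha$. This map is the differential if $n=0$ and a quasi-isomorphism if $n=1$, and
\begin{equation}\label{eq:MC}
\sum_{0<i<n}\pm\tau(d_i\alpha)+\sum_{0\leq i\leq n}\pm\tau(\alpha_{[i,n]})\,\tau(\alpha_{[0,i]})=0 .
\end{equation}
Collections of maps $\psi(\alpha)\colon\Fcal_{\alpha_0}\to\Fcal'_{\alpha_n}$ form a complex, with differential
\[
\sum_{0<i<n}\pm\psi(d_i\alpha)+\sum_{0\leq i\leq n}\big(\pm\tau'(\alpha_{[i,n]})\psi(\alpha_{[0,i]})\pm\psi(\alpha_{[i,n]})\tau(\alpha_{[0,i]})\big).
\]
They compose by $\sum_i\pm\psi'(\alpha_{[i,n]})\psi(\alpha_{[0,i]})$. Cocycles are called \emph{morphisms}. We write $C^*(B;\Fcal)$ for the complex of maps from the constant system $k$ to $\Fcal$.
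\end{defi}

Precomposition makes $H^*(B;\Fcal)$ an $R$-module, and morphisms induce $R$-linear maps. The filtration by the dimension of simplices is complete. Its spectral sequence has $E_2=H^*(B;H(\Fcal))$.

We use the following standard equivalence \cite{Hol}. Local systems on $B$ form a full subcategory of the derived category of $C_*(G)$-modules. A local system corresponds to a module structure on its fibre, and $k$ corresponds to the augmentation module. In particular
\begin{equation}\label{eq:morita}
C^*(B;\Fcal)\simeq\RHom_{C_*(G)}(k,\Fcal)\quad\text{over}\quad C^*(B)\simeq\RHom_{C_*(G)}(k,k).
\end{equation}

\subsection{Euler classes and ranks}

\begin{prop}\label{prop:thom}
Let $V$ be a representation of dimension $d$, with an invariant orientation if $\operatorname{char}k\neq2$. Let $\psi\colon\Fcal\to\Fcal'$ be a morphism which vanishes on $B_V$ and on all simplices of dimension less than $d$. Assume that on $d$-simplices it induces, on homology, the product of a Thom cocycle with a fixed isomorphism $H(\Fcal)\cong H(\Fcal')$ of local coefficient systems. Then $\eu(V)$ annihilates the kernel and cokernel of $\psi_*\colon H^*(B;\Fcal)\to H^*(B;\Fcal')$.
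\end{prop}

\begin{proof}
The map factors through $C^*(B,B_V;\Fcal')$. The first factor raises the filtration by $d$ and induces the Thom isomorphism on $E_2$. The filtrations are complete and exhaustive, so it is a quasi-isomorphism \cite[5.5.11]{Wei}. The second factor lies in a long exact sequence with $H^*(B_V;\Fcal')$. This is a module over $H^*(B_V)$, where $\eu(V)$ vanishes.
\end{proof}

Let $(G,k)$ be a localizing pair. The Chern classes of a basis of characters generate a subring $P=k[[z_1,\dots,z_\ell]]$, over which $R$ is finite and free, and $S\subset P\setminus\{0\}$. We define the rank of an $R$-module by $\rk=\operatorname{rank}_P/\operatorname{rank}_PR$. It is unchanged by inverting $S$. If $O$ is a real representation with $O^G=0$, then $\eu(O)$ is invertible in $S^{-1}R$.

\begin{lemma}\label{lem:rank}
We have $\rk H^*(B;\Fcal)\leq\dim H(\Fcal_b)$ for any vertex $b$.
\end{lemma}

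\begin{proof}
The group $\pi_1B$ is trivial or a $p$-group, so it acts unipotently on $H(\Fcal_b)$. Hence $E_2$ is finitely generated, of rank at most $\dim H(\Fcal_b)$. It is finite dimensional in each filtration degree, so its subquotient $E_\infty$ is the associated graded module of $H^*(B;\Fcal)$. Passing to the associated graded module preserves the rank, which is read off from the Hilbert function.
\end{proof}

\subsection{The four complexes}

Let $A$ be a finite dimensional graded \Ainf-algebra with an augmentation, quasi-isomorphic to $C_*(G)$ as an augmented algebra. Let $C$ be a finite dimensional, homologically unital $A$-module. With the bar and cobar constructions of \cite[Section~2]{Caz}, put
\begin{gather*}
A_G=\Omega(k,A^*,k),\qquad C^+=\mathrm{Bar}(k,A,C),\qquad C^-=\Omega(k,A^*,C),\\
\widetilde C^+=\mathrm{Bar}(\Omega(k,A^*,A),A,C),\qquad C^\infty=\mathrm{Cone}(\widetilde C^+\to C^-),
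\end{gather*}
where the last arrow is the norm, or evaluation, map. Here $A$ acts on $k$ through the augmentation, and the corresponding terms are included in all differentials. Without them, $A_G$ would be quasi-isomorphic to $k$.

\begin{prop}\label{prop:four}
Statements (1)--(3) of Theorem~\ref{th:module} hold for these complexes. If $C$ corresponds to a local system $\Fcal$, then $H(C^-)\cong H^*(B;\Fcal)$.
\end{prop}

\begin{proof}
For homologically unital algebras and modules, the bar and cobar complexes compute $\otimes^L_A$ and $\RHom_A$, and they are invariant under quasi-isomorphisms \cite{LH}. So we may take $A=C_*(G)$. Then (1) and the last assertion follow from \eqref{eq:morita}.

We have $\widetilde C^+\simeq D\otimes^L_AC$, with $D=\RHom_A(k,A)$. By Poincar\'e duality, the left module $A$ is the coinduced module $C^*(G)$ shifted by $\dim G$. So $H(D)$ is a line in degree $\dim G$, spanned by the left invariant fundamental class. On it, $\pi_0G$ acts from the right by $\det\mathrm{Ad}$. (This is the homological form of Klein's computation \cite{Kl}.) Since $A$ is non-negatively graded, a module with one dimensional homology is determined by the action of $H_0(A)$. Under the hypothesis of (2), we get $D\simeq k[\dim G]$. The resulting isomorphism is natural in $C$. It is therefore $R$-linear, because $H^*(BG)$ acts through natural transformations of local systems.

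For (3), the cone of $z\colon C\to C$ is a shift of $C\otimes C_*(S^1)$. As $G$ acts freely on $S^1$, this is built from finitely many free modules, on which the norm is a quasi-isomorphism. Thus $z$ acts invertibly on $H(C^\infty)$. Every class in $H(\widetilde C^+)\cong H(C^+)$ lives on a finite skeleton of $B$, so it is killed by a power of $z$. Now invert $z$ in the long exact sequence.
\end{proof}

\section{The \Ainf-algebra of flow trees}

In this section $k=\mathbb F_2$. The operations $\mu^n$ on $CM_*(G)$ defined in \cite[Section~3.2]{Caz} count \emph{multiplicative trees}. Their edges are perturbed flow lines in $G$, and the outgoing edge at a vertex starts at the product of the incoming endpoints. Sending each local minimum to $1$ defines an augmentation.

\begin{prop}\label{prop:morse}
This augmented \Ainf-algebra is quasi-isomorphic to $C_*(G)$.
\end{prop}

\begin{proof}
We use the usual construction of \Ainf-morphisms by two-colored trees, see \cite{Maz}. Choose a sub-dga $Q$ of the normalized smooth cubical chains of $G$, spanned by countably many cubes, whose inclusion is a quasi-isomorphism. It is built by adding, alternately, faces and products, and cubes that kill unwanted cycles.

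For $h\in[0,\infty)^{n-1}$, let $T_h$ be the planar tree whose $n$ leaves start at depth $0$, in which the $i$-th and $(i+1)$-st branches merge at depth $h_i$, and whose root is infinite. By induction on $n$, perturb the pseudo-gradient near the vertices and the tips of $T_h$, subject to two conditions. If $h_i=0$, we use the perturbation of the tree with $n-1$ leaves. If $T_h$ contains a long horizontal band without vertices, we use the perturbations of the smaller trees above the band, and those defining $\mu^j$ below it.

Given cubes $c_1,\dots,c_n$ and a critical point $y$, consider the multiplicative trees on some $T_h$ whose $i$-th leaf starts on $c_i$ and whose root converges to $y$. Such a tree is determined by $h$ and a point in each cube. The only condition is that its root lies in the stable manifold of $y$. A generic perturbation along the root makes this condition transverse for all of the countably many inputs. The moduli space then has dimension $\sum|c_i|+n-1-|y|$. Let $\Phi^n(c_1,\dots,c_n)$ count the rigid trees. It vanishes if some $c_i$ is degenerate, since the perturbations do not depend on the cubes.

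By associativity, one dimensional moduli spaces continue across the walls $h_i=h_j$. They end when a leaf reaches a face of its cube, when some $h_i$ vanishes, or when a band becomes infinite. In the last case all the edges crossing the band break, and conversely they can be glued with any large prescribed lengths. Hence
\[
\sum\Phi^n(\dots,\partial c_i,\dots)+\sum\Phi^{n-1}(\dots,c_ic_{i+1},\dots)=\sum\mu^j(\Phi^{n_1}(\dots),\dots,\Phi^{n_j}(\dots)).
\]
So $\Phi$ is an \Ainf-morphism. Its linear term is the usual quasi-isomorphism from singular to Morse chains. It preserves augmentations, because a generic point flows to exactly one minimum and $\Phi^n$ has degree $n-1$.
\end{proof}

\section{The module structure on the Floer complex}

\subsection{Geometric setting}

\begin{assumption}\label{ass}
The compact Lie group $G$ acts symplectically on $(M,\omega)$ and preserves the properly embedded Lagrangians $L_0,L_1$. Moreover:
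\begin{enumerate}
\item Every loop of paths from $L_0$ to $L_1$ has zero area.
\item Either $M$ is closed, or it is the union of a compact set and an invariant convex cylindrical end, on which the $L_j$ are cylindrical and disjoint (possibly empty).
\item If $\operatorname{char}k\neq2$, the $L_j$ have $G$-equivariant orientations and spin structures.
\end{enumerate}
\end{assumption}

Condition (3) only serves to provide a $\zz/2$-grading and $G$-invariant coherent orientations \cite{Sei,HLS}. By (1) there is no bubbling, and there is an action functional $\Acal$ on paths, with
\begin{equation}\label{eq:action}
\frac{d}{ds}\Acal(u(s))=-\int_0^1\omega(\partial_su,\partial_tu)\,dt .
\end{equation}
Here $u(s)$ denotes the slice $u(s,\cdot)$. We average $\Acal$ to make it $G$-invariant.

\subsection{Strips over the classifying space}

The following is a version of the family Floer complex of \cite{Hu,SS,HLS}, with slightly more general perturbations.

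Identify each $n$-simplex $\alpha$ of $B$ with $\{1\geq x_1\geq\dots\geq x_n\geq0\}$. For $r=(r_1\leq\dots\leq r_n)$, let $w_r\colon\rr\to\alpha$ be the path with coordinates $(1+e^{r_i-s})^{-1}$. These are the Morse flow lines from $\alpha_0$ to $\alpha_n$. Let $\wt$ be a horizontal lift of $w_r$ to $E$. The lift is unique up to $G$, and we always count solutions modulo this action.

\begin{defi}
A \emph{family of data} is a $G$-equivariant family $(J_e,Y_e)_{e\in E}$, smooth on each simplex, of $t$-dependent tame almost complex structures and vector fields on $M$. Outside a compact set, $Y_e=0$ and $J_e$ is a fixed invariant structure of contact type. Over a vertex, $Y_e=J_eX_{H_e}$ for a Hamiltonian $H_e$ with nondegenerate chords, and $J_e$ is compatible near these chords.
\end{defi}

We consider strips with boundary on $L_0$ and $L_1$, converging to chords, and solving
\begin{equation}\label{eq:floer}
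\partial_su+J_{\wt(s)}\partial_tu=Y_{\wt(s)}(u).
\end{equation}
Let $\Fcal_b$ be spanned by the chords at the vertex $b$. Let $\tau(\alpha)$ count the rigid pairs $(r,u)$ modulo translation, omitting stationary strips when $n=0$.

\begin{prop}\label{prop:family}
For generic data, $\Fcal$ is a local system. Up to quasi-isomorphism it does not depend on the choices, and it is unchanged by invariant Hamiltonian isotopies.
\end{prop}

\begin{proof}
Strips stay in a compact set by the maximum principle. For $r_i\leq s\leq r_{i+1}$, the data differ from Floer data $(J,JX_H)$ over $\alpha_i$ by $O(e^{-\rho})$, where $\rho$ is the distance from $s$ to the $r_j$. The $H$-perturbed action therefore has derivative at most $-c\|\partial_tu-X_H\|_{L^2}^2+Ce^{-\rho}$. This bounds the energy, so the moduli spaces are compact up to breaking.

For $n=0$, transversality is standard \cite{FHS}. For $n\geq1$ and $r_1<\dots<r_n$, the path $w_r$ is embedded in the interior of $\alpha$, so varying $Y$ there produces arbitrary local inhomogeneous terms. Regular data can thus be chosen by induction on simplices. One dimensional moduli spaces end where $r_i=r_{i+1}$ or where the strip breaks, which gives \eqref{eq:MC}. On edges, $\tau$ is a continuation map.

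Join two families by a family over $E\times[0,1]$, and evaluate it at $(\wt(s),\beta(s))$, where $\beta$ increases from $0$ to $1$ on $[-1,1]$. Counting these \emph{continuation strips}, with no quotient by translation, gives a morphism. Over each vertex it is a continuation map, so it is a quasi-isomorphism. Homotopies of the choices give homotopic morphisms. Two models of $B$ are subcomplexes of a third. Finally, an invariant Hamiltonian isotopy can be absorbed into the data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:module}]
The local system $\Fcal$ defines a $C_*(G)$-module. Restrict it to $CM_*(G)$, using Proposition~\ref{prop:morse} over $\mathbb F_2$, and transfer the structure to the Floer complex $\Fcal_b$. Then apply Propositions~\ref{prop:family} and~\ref{prop:four}.
\end{proof}

From now on $HF^-_G(L_0,L_1)=H^*(B;\Fcal)$.

\begin{remark}\label{rem:variants}
Below we add finitely many real parameters to such equations, and impose finitely many conditions on slices. These are finite dimensional modifications of the Fredholm problem. The Sard--Smale theorem and Floer's gluing theorem for regular solutions apply to them as usual. In each case we check compactness and transversality, and we identify the ends.
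\end{remark}

\begin{lemma}\label{lem:euler}
Let $O$ be an oriented representation (or any representation in characteristic $2$). Let $b_j\colon E\to O$ be finitely many generic equivariant maps, and let $s_j\in\rr$. The count of those $r$ with $\sum_jb_j(\wt(s_j))=0$ is a cocycle on $B$ representing $\pm\eu(O)$.
\end{lemma}

\begin{proof}
Moving the $s_j$ to $0$ changes the count by a coboundary. The map $r\mapsto w_r(0)$ identifies $\{r_1<\dots<r_n\}$ with the open simplex. So the count becomes the obstruction cocycle of the section $\sum b_j$.
\end{proof}

\section{The twisted complex of the fixed locus}\label{sec:twisted}

From now on $(G,k)$ is a localizing pair. The fixed locus $X$ is symplectic, and the $K_j$ are Lagrangian. Assume that $K_0$ and $K_1$ are transverse, and fix a regular compatible family $J^X=(J^X_t)$, of contact type on the end. A \emph{strip in $X$} is a finite energy $J^X$-holomorphic strip with boundary on $K_0,K_1$, possibly constant. These strips stay in a compact set $X_c$.

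\subsection{Definition}

\begin{defi}\label{def:normal}
\emph{Normal data} $\nn=(N,\Lambda_0,\Lambda_1)$ consist of a symplectic $G$-bundle over $X$ with no nonzero invariant vectors, and invariant Lagrangian subbundles over $K_0$ and $K_1$. A \emph{stabilization} adds $(W\otimes\cc,W,iW)$, for a real representation with $W^G=0$. Two sets of normal data are \emph{stably equivalent} if they become isomorphic after stabilizations and homotopies of the invariant Lagrangian subbundles. We say that $\nn$ has a \emph{stable real polarization} if it is stably equivalent to $(\Lambda\otimes\cc,\Lambda|_{K_0},i\Lambda|_{K_1})$ for a real $G$-bundle $\Lambda$ over $X$.
\end{defi}

These are the equivariant forms of definitions in \cite{La,AHM}. For instance, $M=T^*Q$ with $L_0=L_1=Q$ has a real polarization for any action on $Q$.

Choose on $N$ an invariant compatible complex structure $J^N$, an invariant unitary connection, and an invariant symmetric endomorphism $\kappa$. For a strip $v$ in $X$, let
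\[
D_v\xi=\nabla_s\xi+J^N\nabla_t\xi+\kappa\xi
\]
act on sections of $v^*N$ with boundary values in $\Lambda_0$ and $\Lambda_1$. We require $J^N\partial_t+\kappa$ to be invertible at each point of $K_0\cap K_1$. Then $D_v$ is Fredholm, and its bounded solutions decay exponentially.

If $\operatorname{char}k\neq2$, choose one character in each pair of conjugate nontrivial characters. As in \cite{BLM}, this gives every real representation without invariant vectors a complex structure, for which equivariant maps are complex linear. So $\det D_v$ is oriented, compatibly with gluing. The coherent orientations in $M$ therefore induce coherent orientations in $X$, and we use these throughout.

\begin{defi}
\emph{Twisting data} consist of the above choices, together with:
\begin{itemize}
\item finitely many \emph{levels} $a_l\in\rr$, none of which is the action of a point of $K_0\cap K_1$;
\item an equivariant bundle map $\phi\colon N\to W$ to a complex representation with $W^G=0$, and points $t_1,\dots,t_m\in[0,1]$, which define for a section along a path
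\[
\sigma(\xi)=(\phi\xi(t_1),\dots,\phi\xi(t_m))\in V:=W^m;
\]
\item for each $l$, equivariant families $b^l_e\in V$ and $\nu^l_e(s,t,x)\in N_x$, for $e\in E$, with $\nu^l_e$ supported in $|s|\leq1$.
\end{itemize}
If $v$ crosses the level $a_l$, its \emph{marker} $s_l$ is the unique time with $\Acal(v(s_l))=a_l$. The data are \emph{admissible} if, for every $v$, the only bounded solution of $D_v\xi=0$ with $\sigma(\xi(s_l))=0$ at all markers is $\xi=0$.
\end{defi}

\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item Suppose that every nonconstant strip crosses a level, that $\phi$ is injective on fibres, and that $t_1,t_2,\dots$ is dense. Then the data are admissible for large $m$.
\item For admissible data, there is $C$ such that, for all $v$ and all bounded $\xi$,
\[
\sup|\xi|\leq C\Big(\sup|D_v\xi|+\sum_l|\sigma(\xi(s_l))|\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If either claim fails, there are $(v_i,\xi_i)$ with $\sup|\xi_i|=1$, with $D_{v_i}\xi_i\to0$ uniformly, and with all constraints tending to zero. In case (1) we let $m\to\infty$ along the sequence. Translate so that $|\xi_i|\geq1/2$ somewhere on $s=0$. By elliptic estimates, a subsequence converges locally uniformly to a strip $v$ and a nonzero bounded solution $\xi$. The strip is not constant, since the asymptotic operators are invertible. For each level crossed by $v$, the markers of the $v_i$ converge to that of $v$. In case (2) this contradicts admissibility. In case (1), $\xi$ vanishes on a whole slice, hence everywhere by unique continuation.
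\end{proof}

For admissible data and a simplex $\alpha$, consider the triples $(r,v,\xi)$, where $v$ is a strip in $X$ and $\xi$ is a bounded solution of
\begin{equation}\label{eq:linear}
D_v\xi=\sum_l\nu^l_{\wt(s_l)}(s-s_l,t,v),\qquad\sigma(\xi(s_l))=b^l_{\wt(s_l)}.
\end{equation}
Here $l$ runs over the levels crossed by $v$. Call the data \emph{regular} if all these moduli spaces are cut out transversally. This holds for generic $(\nu^l,b^l)$ if every nonconstant strip crosses a level. Indeed, $v$ is regular, the $b^l$ vary the constraints freely, and the $\nu^l$ span the cokernel of $D_v$ by unique continuation.

Lemma~\ref{lem:apriori} gives compactness up to breaking. When $v$ breaks, each marker follows the component which crosses its level, so the components solve the same equations. Counting rigid triples modulo translation therefore gives a local system $\Fcal^\tw$, with fibre spanned by $K_0\cap K_1$. As before, constant strips are omitted for $n=0$. They contribute the identity on edges, and nothing on higher simplices.

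\begin{defi}
We set $HF^\tw_G(K_0,K_1;\nn)=S^{-1}H^*(B;\Fcal^\tw)$.
\end{defi}

\subsection{Invariance}

Fix a smooth function $\theta\colon(0,\infty)\to[0,\infty)$ which tends to $\infty$ at $0$, has negative derivative on $(0,1)$, and vanishes on $[1,\infty)$.

\begin{prop}\label{prop:inv}
The module $HF^\tw_G(K_0,K_1;\nn)$ does not depend on the admissible regular twisting data. It depends only on the stable equivalence class of $\nn$.
\end{prop}

\begin{proof}
A stabilization adds an invertible operator to $D_v$. If $\phi$ and the $\nu^l$ are extended by zero, the solutions do not change. So it suffices to compare two sets of data, called \emph{old} and \emph{new}, on the same bundle $N$ and with homotopic boundary conditions.

Let the operator and its boundary conditions depend on $s$, so that they are the old ones for $s\leq-1$ and the new ones for $s\geq1$. Put the following markers on a parametrized strip $v$ from $x$ to $y$:
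\begin{itemize}
\item for each old level $a_l<\Acal(x)$, the time $s_l<0$ with $\Acal(v(s_l))=a_l+\theta(-s_l)$;
\item for each new level $a_l>\Acal(y)$, the time $s_l>0$ with $\Acal(v(s_l))=a_l-\theta(s_l)$;
\item the time $0$.
\end{itemize}
These times are unique and cut out transversally, since $\Acal(v(s))$ is non-increasing and the right hand sides are non-decreasing. Impose \eqref{eq:linear}, with the old or new data at the first two kinds of markers. At time $0$, use a fibrewise injective map $\phi_*$, the first $m_*$ points of a dense sequence, and generic $\nu^*,b^*$. To achieve transversality, we also add to each $b^l$ a generic function of $(\wt(0),s_l)$ which decays exponentially in $|s_l|$.

For large $m_*$, the estimate of Lemma~\ref{lem:apriori}(2) holds, by the same argument with $m_*\to\infty$. If the near-maxima of $|\xi_i|$ stay at bounded distance from $s=0$, the limit vanishes on the slice $s=0$, hence everywhere. If they go to $\pm\infty$, the limit contradicts the admissibility of the new or old data.

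A component breaking off to the left takes exactly the old markers of the levels it crosses. A component breaking off to the right takes the corresponding new markers. In both cases the main component keeps exactly the markers prescribed above. So the count of rigid solutions is a morphism from the old system to the new one.

This morphism preserves the finite action filtration, and its graded pieces come from constant strips $v\equiv x$. There the markers are fixed times. The operator together with all the constraints is injective and equivariant. Its cokernel $O_x$ is a finite dimensional representation with $O_x^G=0$. A solution exists, and is then unique, exactly when the right hand side projects to zero in $O_x$. By Lemma~\ref{lem:euler}, the graded piece is multiplication by $\pm\eu(O_x)$, which is invertible in $S^{-1}R$. The five lemma concludes.
\end{proof}

\subsection{Two computations}

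\begin{prop}\label{prop:real}
If $\nn$ has a stable real polarization, then
\[
HF^\tw_G(K_0,K_1;\nn)\cong S^{-1}R\otimes HF(K_0,K_1).
\]
\end{prop}

\begin{proof}
We may assume $\nn=(\Lambda\otimes\cc,\Lambda,i\Lambda)$. Take an invariant orthogonal connection on $\Lambda$, and let $\kappa$ be complex conjugation. We use a trick of Taubes \cite{Ta}. Let $(\cdot,\cdot)$ be the complex bilinear extension of the metric of $\Lambda$. Then
\[
\|D_v\xi\|^2=\|\nabla_s\xi+i\nabla_t\xi\|^2+\|\xi\|^2+\operatorname{Re}\int(\partial_s+i\partial_t)(\xi,\xi)\,ds\,dt .
\]
The last term vanishes, because $(\xi,\xi)$ is real on both boundary components. The same computation applies to the asymptotic operators and to the adjoint $-\nabla_s+i\nabla_t+\kappa$. So every $D_v$ is invertible.

The data with no levels at all are therefore admissible and regular, and $\xi=0$ is the only solution. Nothing depends on $r$, so nonconstant strips are rigid only for $n=0$. Hence $\Fcal^\tw$ is the constant system with fibre $CF(K_0,K_1)$.
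\end{proof}

\begin{prop}\label{prop:ss}
Under the hypothesis of Theorem~\ref{th:loc}(2), there is a spectral sequence with $E_2=S^{-1}R\otimes HF(K_0,K_1)$ converging to $HF^\tw_G(K_0,K_1;\nn)$.
\end{prop}

\begin{proof}
By hypothesis, $K_0\cap K_1$ has a Maslov grading. Also, $\ind D_v=\rho(x)-\rho(y)$ for strips from $x$ to $y$, where $\rho$ takes values in virtual representations without invariant vectors. Nonconstant strips lower the grading, since $J^X$ is regular. Filtering by it gives a finite filtration, with $E_1=S^{-1}R\otimes CF(K_0,K_1)$.

The differential $d_1$ is a sum over the rigid strips $v$. By Lemma~\ref{lem:euler}, each contributes its sign times $\eu(O_v)$, where $O_v$ is the cokernel of $D_v$ together with the constraints. Let $c(x)$ be the number of levels above $\Acal(x)$. Then
\[
O_v=(c(y)-c(x))V-\ind D_v,
\]
so $\eu(O_v)=\varepsilon(y)/\varepsilon(x)$ for the units $\varepsilon(x)=\eu(c(x)V+\rho(x))$. Rescaling the generators by these units turns $d_1$ into the Floer differential.
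\end{proof}

\section{Localization}

\subsection{Normal form near the fixed locus}

\begin{lemma}\label{lem:prep}
After a small invariant Hamiltonian isotopy of $L_1$, the Lagrangians $L_0,L_1$ are transverse at each point $x\in K_0\cap K_1$, and no other point of $L_0\cap L_1$ has the same action as $x$.
\end{lemma}

\begin{proof}
Hamiltonians on $X$ extend to invariant ones on $M$, so we can make $K_0$ and $K_1$ transverse. In an equivariant Darboux chart at $x$, a cutoff of a small multiple of the squared normal coordinate fixes $X$ and rotates $\Lambda_1$. This makes $\Lambda_1$ transverse to $\Lambda_0$ at $x$. Now $x$ is isolated in $L_0\cap L_1$.

The actions of the non-fixed intersection points form a compact set. It has measure zero by Sard's theorem, since locally it consists of critical values of a generating function. A small invariant Hamiltonian, supported near $x$ and constant very near $x$, shifts the action of $x$. It creates no intersection points and does not change the other actions. Choose these shifts generically.
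\end{proof}

If $M$ has an end, let $h\geq0$ be its cylindrical coordinate. Our tubes will lie over $X\setminus\{h\geq1\}$, which is a neighborhood of $X_c$. All perturbations will be supported in $M_c=M\setminus\{h>2\}$.

Near each $x\in K_0\cap K_1$, choose an equivariant Darboux chart in which both $L_j$ are linear. Choose an invariant connection on $TM$ which is trivial in these charts, and for which both $L_j$ are totally geodesic near $X$. This is an affine condition, so a partition of unity and averaging produce one. Its exponential map identifies a tube $\pi\colon U\to X$ with a disc bundle in $N$, and $L_j\cap U$ with $\Lambda_j\cap U$. We take $U$ so thin that $\overline U$ contains no non-fixed intersection point.

Take $\kappa=0$, and take $J^N$ and $\nabla$ constant in the charts. On $U$, let $J^0$ be the sum of $J^N$ and the horizontal lift of $J^X$. It is tame if $U$ is thin, and compatible in the charts. Extend it to an invariant tame family on $M$ which restricts to $J^X$ on $X$, is compatible near $L_0\cap L_1$, and is of contact type outside $M_c$. For $u=(v,\xi)$ in $U$ and a vertical field $\nu$,
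\begin{equation}\label{eq:split}
\partial_su+J^0\partial_tu=\nu\iff\partial_sv+J^X\partial_tv=0\ \text{ and }\ D_v\xi=\nu .
\end{equation}

Embed $M_c$ equivariantly in a complex representation, and project away from the invariant subspace. This gives an equivariant map $\phi\colon M_c\to W$, with $W^G=0$, which vanishes exactly on $X$ and has injective derivative along $N$. Interpolating with this derivative and shrinking $U$, we make $\phi$ linear on the fibres of $U$ without changing its zero set. Fix a dense sequence $(t_i)$ in $[0,1]$, and put
\[
\sigma_m(\gamma)=(\phi(\gamma(t_1)),\dots,\phi(\gamma(t_m))).
\]

\subsection{Windows and confinement}

Let $\Sigma=\Acal(L_0\cap L_1)$. By Lemma~\ref{lem:prep}, we can choose levels $a_0<\dots<a_q$ and $\delta>0$ as follows. The \emph{zones} $Z_l=[a_l-2\delta,a_l+2\delta]$ are disjoint from each other and from $\Sigma$, and $\Sigma\subset(a_0,a_q)$. Each \emph{window} $(a_{l-1},a_l)$ is of one of two kinds. A \emph{fixed} window contains the action of one point of $K_0\cap K_1$ and of no other intersection point. A \emph{moving} window contains the action of no point of $K_0\cap K_1$.

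An \emph{$\epsilon$-strip} is a strip in $M_c$ with boundary on $L_0,L_1$, converging in $C^1$ at both ends, which solves $\partial_su+J\partial_tu=Y$ for some $(s,t)$-dependent pair $(J,Y)$ that is $\epsilon$-close to $(J^0,0)$ in $C^2$.

\begin{lemma}\label{lem:barrier}
For small $\epsilon$, the ends of an $\epsilon$-strip have action in $(a_0,a_q)$ and outside the zones. Inside the zones, $\frac d{ds}\Acal(u(s))$ is bounded above by a negative constant. Any sequence of $\epsilon_i$-strips with $\epsilon_i\to0$ has a subsequence converging in $C^1_{loc}$ to a $J^0$-holomorphic strip of finite energy.
\end{lemma}

\begin{proof}
Paths in $M_c$ with $\|\dot\gamma\|_{L^2}\to0$ subconverge to constant paths, so their actions approach $\Sigma$. Hence $\|\dot\gamma\|_{L^2}$ is bounded below on the zones. The ends of an $\epsilon$-strip have speed $O(\epsilon)$, which gives the first claim. By \eqref{eq:action} and tameness,
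\[
\frac d{ds}\Acal(u(s))\leq-c\|\partial_tu\|^2_{L^2}+C\epsilon\|\partial_tu\|_{L^2},
\]
which gives the second. In particular the action stays in $[a_0,a_q]$. Integrating, the energy over $[-T,T]$ is at most $C'(1+\epsilon^2T)$. There are no bubbles, so the gradients are bounded, and elliptic estimates give the last claim.
\end{proof}

Thus an $\epsilon$-strip crosses each zone at most once, downwards, and in bounded time. We will also use the following consequence of unique continuation.
\begin{itemize}
\item[$(*)$] A $J^0$-holomorphic strip $u$ with one slice in $X$ lies in $X$.
\end{itemize}
Indeed, $u$ and $gu$ agree along a segment, for every $g\in G$.

\begin{lemma}\label{lem:moving}
There are $m_0$ and $\eta>0$ such that, for small $\epsilon$, every slice of every $\epsilon$-strip contained in a moving window satisfies $|\sigma_{m_0}|\geq\eta$.
\end{lemma}

\begin{proof}
Otherwise, letting $m_0\to\infty$ and $\eta,\epsilon\to0$ and translating, we get a holomorphic strip in a moving window with $\phi(u(0))=0$. By $(*)$ it lies in $X$. Its ends are then points of $K_0\cap K_1$ with action in that window, a contradiction.
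\end{proof}

Keeping $J^0$ and $\phi$, shrink $U$ so that $|\sigma_{m_0}|<\eta$ on all paths in $\overline U$. The slices of the strips in $X$ form a $C^1$-compact set $\mathcal S$ of paths.

\begin{lemma}[Confinement]\label{lem:confine}
For every $C^1$-neighborhood $\Ucal$ of $\mathcal S$, there are $m$ and $\epsilon$ with the following property. Let $u$ be an $\epsilon$-strip which is not contained in a moving window. Suppose that, for each level $a_l$ it crosses, there is a time $s_l$ with $\Acal(u(s_l))\in Z_l$ and $|\sigma_m(u(s_l))|\leq\epsilon$. Then all slices of $u$ lie in $\Ucal$.
\end{lemma}

\begin{proof}
Otherwise there are such strips $u_i$, with $m\to\infty$ and $\epsilon\to0$, and with $u_i(0)\notin\Ucal$. It is enough to show that every limit $u$ of translates of the $u_i$ lies in $X$.

Suppose first that the action of $u$ meets a zone $Z_l$. Then $u$ crosses $Z_l$, and so do the translates, during a bounded time interval. The translated times $s_l$ lie in this interval, so they subconverge. At the limit time, $\phi\circ u$ vanishes at every $t_j$. By $(*)$, $u$ lies in $X$.

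Suppose now that $u$ stays in one window $I$ and avoids the zones. If $I$ is fixed, both ends of $u$ have the same action. So $u$ is constant, at the fixed point of that window.

It remains to exclude that $I$ is moving. In that case $u_i$ is not contained in $I$. After passing to a subsequence it crosses, say, the upper level of $I$. The time between this crossing and the part of $u_i$ that converges to $u$ tends to infinity, and in between the action stays in $I$. Translate $u_i$ so that the crossing occurs at time $0$. By the first case, the limit is a strip in $X$. Its end at $+\infty$ is a point of $K_0\cap K_1$ with action in $I$, a contradiction. The lower level is treated in the same way, with the end at $-\infty$.
\end{proof}

\subsection{Marked strips}

We first modify $\Acal$ so that it ignores the normal coordinate near $\mathcal S$. Let $\pi'\colon M\to M$ be equivariant, equal to the identity outside $U$, a radial rescaling on each fibre of $U$, and equal to $\pi$ near $X_c$. It preserves both $L_j$. Let $f\colon\rr\to(-\delta,\delta)$ be smooth and equal to the identity near $0$. Put
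\[
F(\gamma)=\Acal(\gamma)+f\big(\Acal(\pi'\gamma)-\Acal(\gamma)\big).
\]
Then $|F-\Acal|<\delta$, and $F=\Acal\circ\pi$ on an open neighborhood $\Ucal_1$ of $\mathcal S$ consisting of paths in $U$. Choose a neighborhood $\Ucal$ of $\mathcal S$ with closure in $\Ucal_1$. Fix $m$ and $\epsilon$ as in Lemma~\ref{lem:confine}, with $\epsilon$ small enough for Lemmas~\ref{lem:barrier} and~\ref{lem:moving}. Write $\sigma=\sigma_m$ and $V=W^m$.

Take a family of data $(J,Y)$ equal to $(J^0,0)$ on $U$. Take families $b^l_e\in V$, and families of vector fields $\nu^l_e(s,t,\cdot)$ on $M$, supported in $|s|\leq1$, which on $U$ are vertical and constant along the fibres. A \emph{marked strip} is a tuple $(r,u,(s_l))$, with one time $s_l$ for each level between the two ends of $u$, such that
\begin{equation}\label{eq:marked}
\begin{gathered}
\partial_su+J_{\wt(s)}\partial_tu=Y_{\wt(s)}(u)+\sum_l\nu^l_{\wt(s_l)}(s-s_l,t,u),\\
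F(u(s_l))=a_l,\qquad\sigma(u(s_l))=b^l_{\wt(s_l)}.
\end{gathered}
\end{equation}

From here on, all data are \emph{small}: every strip that occurs is an $\epsilon$-strip, and $|b^l|\leq\epsilon$ in \eqref{eq:marked}. Since $B$ is locally finite, this holds on a neighborhood of the unperturbed data in the strong topology, so generic small data exist. By Lemma~\ref{lem:barrier}, the local systems and the morphisms defined by small data are filtered by windows. The graded piece for a window $I$, indicated by a subscript, counts the strips contained in $I$.

\begin{prop}\label{prop:split}
For generic small data, counting marked strips defines a local system $\Fcal^\sigma$, and
\[
\Fcal^\sigma=\Fcal^\tw\oplus\bigoplus_{I\text{ moving}}\Fcal^\sigma_I
\]
for admissible regular twisting data.
\end{prop}

\begin{proof}
A chord in a fixed window is close to the fixed point of that window. So it lies in $U$, and it equals this point.

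A marked strip which is not contained in a moving window satisfies the hypotheses of Lemma~\ref{lem:confine}, since $|F-\Acal|<\delta$. So its slices lie in $\Ucal$. In particular, both of its ends are fixed points. On $\Ucal_1$, by \eqref{eq:split}, the system \eqref{eq:marked} is exactly the system \eqref{eq:linear}.

Conversely, let $(v,\xi)$ solve \eqref{eq:linear}, and consider $(v,\lambda\xi)$ for $\lambda\in[0,1]$. If its slices and its ends lie in $\Ucal_1$, it is a marked strip for the data $(\lambda\nu^l,\lambda b^l)$, so its slices lie in $\Ucal$. The set of such $\lambda$ is therefore open and closed, and it contains $0$. Hence it contains $1$. For a solution of the homogeneous system, the same argument applies to all $\lambda\geq0$, and forces $\xi=0$. So the twisting data are admissible. They are generically regular, because every nonconstant strip in $X$ crosses a level.

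Finally, a strip contained in a moving window has no markers. By Lemma~\ref{lem:moving}, each of its slices leaves $\overline U$, and so does each of its ends. So it can be made regular by perturbing $(J,Y)$ outside $\overline U$, as in Proposition~\ref{prop:family}.
\end{proof}

\subsection{The comparison map}

\begin{lemma}\label{lem:window}
Let $\Fcal_I,\Fcal'_I$ be the graded pieces of two small families in a window $I$. Let $V'$ be a complex representation and $b\colon E\to V'$ a generic equivariant map. Counting continuation strips with $b(\wt(0))=0$ gives a morphism $\Fcal_I\to\Fcal'_I$. The kernel and cokernel of the induced map on cohomology are annihilated by $\eu(V')$.
\end{lemma}

\begin{proof}
Deforming $b$ changes the morphism by a homotopy. So we may assume $b=b_{V'}$ on $B_{V'}$. The morphism then vanishes on $B_{V'}$, and on simplices of dimension less than $d=\dim_\rr V'$. On a $d$-simplex, each zero of $b$ determines one value of $r$. It contributes, with its sign, the ordinary continuation map along $w_r$. On homology, these maps all induce the same isomorphism. Indeed, the usual homotopies between continuation maps can be taken small, and then they respect the window. Proposition~\ref{prop:thom} applies.
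\end{proof}

\begin{prop}\label{prop:vanish}
If $I$ is a moving window, then $S^{-1}H^*(B;\Fcal^\sigma_I)=0$.
\end{prop}

\begin{proof}
Count continuation strips from $\Fcal^\sigma_I$ to itself, subject to
\[
\lambda\,\sigma_{m_0}(u(0))=b(\wt(0)),\qquad|b|<\eta .
\]
Letting $\lambda$ vary in $[0,1]$ gives a homotopy between two morphisms. For $\lambda=1$ there are no solutions, by Lemma~\ref{lem:moving}. For $\lambda=0$ we get the morphism of Lemma~\ref{lem:window}. So the kernel of the zero map is annihilated by $\eu(W^{m_0})\in S$.
\end{proof}

\begin{prop}\label{prop:psi}
Let $\Fcal$ be the local system of Proposition~\ref{prop:family}, defined with small data. There is a morphism $\Psi\colon\Fcal\to\Fcal^\sigma$ which induces an isomorphism on $S^{-1}H^*(B;-)$.
\end{prop}

\begin{proof}
Consider continuation strips from the data of $\Fcal$ to the data $(J,Y)$ of $\Fcal^\sigma$. Give a strip ending at $y$ one marker $s_l>0$ for \emph{every} level $a_l>\Acal(y)$. Add the terms $\nu^l$ to the equation as in \eqref{eq:marked}, and impose
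\begin{equation}\label{eq:moving}
F(u(s_l))=a_l-\theta(s_l),\qquad\sigma(u(s_l))=b^l_{\wt(s_l)}.
\end{equation}
Transversality is achieved by perturbing the continuation data, and by adding to the right hand sides of \eqref{eq:moving} small generic functions of $(\wt(0),s_l)$ that decay exponentially in $s_l$.

The action is bounded below along the strips, so the $s_l$ are bounded away from $0$. Hence a component breaking off to the left carries no marker, and solves \eqref{eq:floer}. Suppose that the main component ends at a chord $y'$. If $a_l>\Acal(y')$, the action never returns to $Z_l$ after the main component, so $s_l$ stays bounded. If $a_l<\Acal(y')$, then $F>a_l+\delta$ along the main component, so $s_l$ escapes to the right. It follows the component that crosses $Z_l$, on which \eqref{eq:moving} becomes \eqref{eq:marked}. Thus the components on the right are marked strips, and the main component keeps exactly its prescribed markers. Conversely, such regular broken solutions can be glued. So the count of rigid solutions is a morphism $\Psi$, and it preserves the filtration by windows.

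Let $I$ be a window, with $c$ levels at or above its upper end. The graded piece $\Psi_I$ counts strips in $I$ with $c$ markers. For each of these levels, $\delta<a_l-F(u(s_l))\leq C$. So the markers stay in a compact subinterval of $(0,1)$.

For $\lambda\in[0,1]$, replace $F$ by $\lambda F+(1-\lambda)(a_0-\delta)$, replace $\sigma$ by $\lambda\sigma$, and replace $\nu^l$ by $\lambda\nu^l$. The same bounds hold for all $\lambda$, so this gives a homotopy of morphisms. At $\lambda=0$, after removing the small perturbations, the markers are fixed times and the constraints do not involve $u$. A second homotopy moves these times to $0$. We reach the morphism of Lemma~\ref{lem:window}, with $V'=V^c$. Since $\eu(V^c)\in S$, the map $\Psi_I$ becomes an isomorphism after inverting $S$. There are finitely many windows, so the five lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
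By Proposition~\ref{prop:family}, we may apply Lemma~\ref{lem:prep} and use small data. The isotopy carries the normal data along, so it preserves the hypotheses of (1) and (2). Propositions~\ref{prop:psi}, \ref{prop:split} and~\ref{prop:vanish} give
\[
S^{-1}H^*(B;\Fcal)\cong S^{-1}H^*(B;\Fcal^\sigma)\cong S^{-1}H^*(B;\Fcal^\tw),
\]
which is \eqref{eq:main}. The rank bound is Lemma~\ref{lem:rank}. Statements (1) and (2) follow from Propositions~\ref{prop:real} and~\ref{prop:ss}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose a model of $BG$ containing a model of $BG'$. Data for $G$ restrict to data for $G'$, so the local system for $G'$ is the pullback of that for $G$. In all the cases considered, $H^*(BG';k)$ surjects onto the cohomology of the fibre $G/G'$. By the Leray--Hirsch theorem, the corresponding ring $R'$ is finite and free over $R$, and $HF^-_{G'}\cong R'\otimes_RHF^-_G$. So the two ranks agree. Now apply Theorem~\ref{th:loc} to $G'$, and Theorem~\ref{th:module}(3) when $G=S^1$.
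\end{proof}

\section{Failure of the untwisted inequality}

The example uses Weinstein's Lagrangian correspondence for a Hamiltonian action, which also appears in \cite[Section~1.3]{Caz}. The role of $SU(2)$ is suggested by the coupled Morse homology of Kronheimer and Mrowka \cite[Ch.~IX]{KM}.

\begin{proof}[Proof of Theorem~\ref{th:example}]
Let $Q=SU(2)$ act on $\cc^2$, with quadratic moment map $\mu$. It vanishes only at the origin. In $M=T^*Q\times(\cc^2)^-\times\cc^2$, consider
\[
L_0=\{(q,0,\zeta,\zeta)\},\qquad L_1=\{(q,\mu(\zeta),\zeta,q\zeta)\},
\]
where $q\in Q$ and $\zeta\in\cc^2$. Here $T^*Q$ is trivialized by left translations, and the sign of $\mu$ is the one making $L_1$ Lagrangian. These are the Weinstein correspondences of the trivial and of the standard action. Both are invariant under the Liouville flow, which scales the covector by $e^s$ and both copies of $\cc^2$ by $e^{s/2}$. So they are exact and conical. Their intersection is $Q\times\{0\}$, so they are disjoint at infinity.

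Let $S^1$ act by scalars on both copies of $\cc^2$. It preserves $L_0$ and $L_1$, and each of them is equivariantly diffeomorphic to $Q\times\cc^2$. The scalar circle in $SO(4)$ lifts to $\mathrm{Spin}(4)$, so Assumption~\ref{ass} holds. Both inclusions $L_j\subset M$ are homotopy equivalences, so the path space is homotopy equivalent to $S^3$. Every nontrivial closed subgroup has fixed loci $X=T^*Q$ and $K_0=K_1=Q$, with Floer homology $H_*(S^3)$.

Now translate the last coordinate of $L_0$ by a vector $c\neq0$. A point $(q,0,\zeta,\zeta+c)$ of $L_1$ would satisfy $\mu(\zeta)=0$. Then $\zeta=0$, and $c=q\zeta=0$, which is absurd. So every such translate is disjoint from $L_1$.

Multiply the Hamiltonian of this translation by a compactly supported function equal to $1$ near $Q\times\{0\}$. For small time, its flow translates the points of $L_0$ near $Q\times\{0\}$. The other points of $L_0$ in its support are at positive distance from $L_1$, so they stay off $L_1$. Thus a compactly supported Hamiltonian isotopy displaces $L_0$ from $L_1$, and $HF(L_0,L_1)=0$.
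\end{proof}

In this example the hypothesis of Theorem~\ref{th:loc}(2) holds, and the abutment vanishes. So the differential $d_3$ is an isomorphism between the two copies of $S^{-1}R$ in $S^{-1}R\otimes H_*(S^3)$. The twist in \eqref{eq:main} therefore cannot be omitted, for the circle or for any prime.

\end{document}
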